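# A direct proof of the hedging dualities for American options under model uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an American option in a nondominated discrete-time market, where one stock is traded dynamically and finitely many options are traded statically. We give a direct proof of the super- and sub-hedging dualities of Bayraktar, Huang and Zhou, together with the existence of optimal hedges. The hedge is an explicit slope that is first allowed to be infinite, and absence of arbitrage then removes the infinite values. No fundamental theorem of asset pricing, European duality or optional decomposition theorem is quoted. Both existence statements are obtained under weaker hypotheses. We also give a short proof that the prices converge when the path space is discretized.

## 1. Introduction

We are concerned with the semi-static hedging of American options in the model of Bouchard and Nutz [8]. Bayraktar, Huang and Zhou [2] found the dual formulas for both hedging prices. Their proofs rest on the super-hedging and optional decomposition theorems of [8] and on optimal stopping under nonlinear expectations. Aksamit, Deng, Obłój and Tan [1] later reduced the seller's problem to a European one on an enlarged space, where the European duality must then be established; see also [4]. Other forms of the dual appear in [3] and [11]. The European theory in [8] has several layers: closedness of the cone of hedgeable claims, a one-period duality proved through approximate martingale measures, the passage from global to local no-arbitrage, and a measurable selection of hedges.

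In this paper all of these layers are replaced by one elementary proposition. The set on which a claim exceeds an affine function of the price increment carries a martingale measure as soon as the price can move both ways on it. Consequently, if the capital is at least the dual value, the smallest position that covers the upward moves also covers the downward ones. This holds at *every* node, with or without arbitrage, provided that the position may be infinite. The sign of an infinite position is a strategy that cannot lose. By absence of arbitrage the stock does not move there, and the position can be reset to zero. The argument uses that there is a single stock, as in [2]. It does not cover the multi-asset statements of [1, 3].

The two value processes, before and after exercise, are taken from [2]. So are the relative interior argument for the static position and the bound on positions in Section 5; we prove them all again. The choice of slope is the one-dimensional step of the Hahn–Banach theorem. Hedges are obtained from slopes of concave envelopes in [5, 9], and nodes are classified by their up and down moves in the probability-free setting of [6]. Applying no-arbitrage to the direction of an exploding position goes back at least to [12]. For Borel selection of dominating hyperplanes, which is related to Step 4 in Section 4, see [10].

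Section 2 contains the one-period proposition. Section 3 proves the super-hedging theorem [2, Theorem 3.1], with no integrability needed for existence. Section 4 proves the sub-hedging theorem [2, Theorem 2.1], without its additional Borel measurability hypothesis. Section 5 recovers [2, Theorems 4.1–4.3]. Two routine measure-theoretic facts are checked in the appendix. We never need the analyticity assumption that [2] places on its sets of martingale measures.

### 1.1. Notation

Let $\Omega_1$ be Polish, $\Omega_t=\Omega_1^t$ and $\Omega=\Omega_T$, with $\Omega_0$ a single point. "Measurable" means universally measurable, and $\mathcal F_t$ is the universal $\sigma$-field of $\Omega_t$. For $t<T$, the sets $\mathcal P_t(\omega)\subset\mathfrak P(\Omega_1)$, $\omega\in\Omega_t$, are nonempty and convex, and have an analytic graph. The family $\mathcal P$ consists of the products $P_0\otimes\dots\otimes P_{T-1}$ of measurable selectors. A set is *polar* if it is null for every $P\in\mathcal P$, and "q.s." means outside a polar set.

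The stock $S_t:\Omega_t\to\mathbb R$ and the options $g:\Omega\to\mathbb R^e$ are Borel, and the options cost zero. Put $\Delta_t=S_{t+1}-S_t$. A strategy $H\in\mathcal H$ is a sequence of real $\mathcal F_t$-measurable positions $H_t$, with gain $(H\cdot S)_k=\sum_{t<k}H_t\Delta_t$. Throughout we assume, for all $(H,h)\in\mathcal H\times\mathbb R^e$,
$$(H\cdot S)_T+hg\ge0\ \text{ q.s.}\quad\Longrightarrow\quad (H\cdot S)_T+hg=0\ \text{ q.s.}\tag{NA}$$
The American payoff $\Phi$ is real and adapted. We write $\mathcal T$ for the stopping times of the Borel filtration, and $\mathcal T_t$ for those with $\tau\ge t$. Sums and expectations follow the rule $\infty-\infty=-\infty$, and $\sup\emptyset=-\infty$.

Let $\mathcal M$ be the set of $Q$ that are dominated by some $P\in\mathcal P$ and satisfy $E_Q[|\Delta_t|\mid\mathcal F_t]<\infty$ and $E_Q[\Delta_t\mid\mathcal F_t]=0$ for $t<T$. It is convex, because any two priors are dominated by the product of their averaged kernels. Let $\mathcal Q=\{Q\in\mathcal M:E_Q[g]=0\}$. For measurable $f$ we have the weak duality
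$$x+(H\cdot S)_T\ge f\ \text{ q.s.}\quad\Longrightarrow\quad E_Q[f]\le x\quad\text{for all }Q\in\mathcal M.\tag{1.1}$$
Indeed, we may assume $E_Q[f^-]<\infty$. By Jensen's inequality, applied backwards in time, every $Z_t=x+(H\cdot S)_t$ has an integrable negative part. Hence $E_Q[Z_T]=\dots=Z_0=x$.

A function $f$ is upper semianalytic (u.s.a.) if the sets $\{f>c\}$ are analytic, and lower semianalytic (l.s.a.) if $-f$ is u.s.a. Besides the usual closure properties, we use these facts about Polish spaces [7, Propositions 7.46–7.49 and Corollary 7.27.1].

- **(A1)** If $f(a,z)$ is u.s.a., or measurable, then so is $(a,p)\mapsto E_p[f(a,\cdot)]$.
- **(A2)** If $f$ is u.s.a. and $A$ is analytic, then $a\mapsto\sup\{f(a,z):(a,z)\in A\}$ is u.s.a.
- **(A3)** An analytic subset of a product has a measurable selector on its projection.
- **(A4)** Measures $Q$ on $\Omega_1\times\Omega_k$ disintegrate as $Q'(dz)\otimes Q^z$, with $Q'$ the first marginal and $(Q,z)\mapsto Q^z$ Borel.

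## 2. Hedging over one period

Fix $t<T$. At a node $\omega\in\Omega_t$, call a measurable set $D\subset\Omega_1$ *charged* if $p(D)>0$ for some $p\in\mathcal P_t(\omega)$. Call it *balanced* if its intersections with $\{\Delta_t(\omega,\cdot)\ge0\}$ and $\{\Delta_t(\omega,\cdot)\le0\}$ are both charged.

Let $f:\Omega_{t+1}\to[-\infty,\infty]$ be u.s.a. In this section $x,x',y$ denote rational numbers. Define
$$A^\pm_{x,y}=\big\{\omega:\ \{z: f(\omega,z)>x+y\Delta_t(\omega,z),\ \pm\Delta_t(\omega,z)\ge0\}\text{ is charged at }\omega\big\},$$
$$\mathcal E_tf(\omega)=\sup\{x:\ \omega\in A^+_{x,y}\cap A^-_{x,y}\text{ for some }y\}.$$
Thus $\mathcal E_tf$ is the supremum of the intercepts of lines that $f$ exceeds on a balanced set. The sets $A^\pm_{x,y}$ decrease in $x$, and they are analytic by (A1) and (A2). Hence $\mathcal E_tf$ is u.s.a., jointly so if $f$ is u.s.a. in an additional parameter. The value $\mathcal E_tf(\omega)$ depends only on $f(\omega,\cdot)$ and increases with it.

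**Proposition 2.1.** *Suppose that $f>-\infty$ q.s. Then $\mathcal E_tf>-\infty$ q.s., and there is a real $\mathcal F_t$-measurable $H_t$ such that*
$$f\le\mathcal E_tf+H_t\Delta_t\quad\text{q.s.}$$

*Proof.* Write $v=\mathcal E_tf$. Put $\eta=0$ on $\{v=\infty\}$, and elsewhere
$$\eta(\omega)=\sup\{y:\ \omega\in A^+_{x,y}\text{ for some }x>v(\omega)\}\in[-\infty,\infty].$$
Only countable operations are involved, so $\eta$ is $\mathcal F_t$-measurable. By Fubini's theorem and countability, the following holds for all $(\omega,z)$ outside one polar set, for all $x,y$ and both signs:
$$f>x+y\Delta_t\ \text{ and }\ \pm\Delta_t\ge0\quad\Longrightarrow\quad\omega\in A^\pm_{x,y}.$$
We claim that at such a point, with $\pm\infty\cdot0=0$,
$$f\le x+\eta\Delta_t\qquad\text{for all }x>v.\tag{2.1}$$
Suppose that (2.1) fails for some $x>v$.

- If $\Delta_t>0$, then $f>x+y\Delta_t$ for some $y>\eta$. So $\omega\in A^+_{x,y}$, contrary to the definition of $\eta$.
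- If $\Delta_t=0$, then $\omega\in A^+_{x,0}\cap A^-_{x,0}$. So $x\le v$, a contradiction.
- If $\Delta_t<0$, then $\eta>-\infty$, and $f>x+y\Delta_t$ for all $y$ near $\eta$ in $[-\infty,\infty]$. Choose such a $y$ with $\omega\in A^+_{x',y}$ for some $x'>v$. Since also $\omega\in A^-_{x,y}$, we get $x\wedge x'\le v$, a contradiction.

This proves (2.1). As $f>-\infty$ q.s., it follows that $\eta\Delta_t>-\infty$ q.s. The position $\operatorname{sgn}(\eta)1_{\{|\eta|=\infty\}}$ therefore has a nonnegative gain q.s. By (NA), $\Delta_t=0$ q.s. on $\{|\eta|=\infty\}$. So (2.1) holds q.s. with $H_t=\eta1_{\{|\eta|<\infty\}}$ in place of $\eta$. Letting $x\downarrow v$ gives both assertions. ∎

Let $\mathcal Q_t(\omega)$ be the set of $q\in\mathfrak P(\Omega_1)$ with $E_q[\Delta_t(\omega,\cdot)]=0$ and $q\le cp$ for some $c\in\mathbb N$ and $p\in\mathcal P_t(\omega)$.

**Lemma 2.1.** *If measurable sets $D^n$ increase to a set that is balanced at $\omega$, then $q(D^n)=1$ for some $n$ and some $q\in\mathcal Q_t(\omega)$.*

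*Proof.* By convexity, one $p\in\mathcal P_t(\omega)$ charges both halves of the union. For large $n$ it charges both sets $D^n\cap\{0\le\pm\Delta_t(\omega,\cdot)\le n\}$. Condition $p$ on each of them. The two resulting means of $\Delta_t(\omega,\cdot)$ are $\ge0$ and $\le0$, so some mixture has mean zero. ∎

## 3. The duality for super-hedging

The seller may react to exercise but may not anticipate it. Accordingly, let $\mathcal H'$ be the set of maps $H:\mathcal T\to\mathcal H$ with $H_t(\tau^1)=H_t(\tau^2)$ on $\{t<\tau^1\wedge\tau^2\}$, and put
$$\overline\pi(\Phi)=\inf\{x:\ \exists(H,h)\in\mathcal H'\times\mathbb R^e,\ \ x+(H(\tau)\cdot S)_T+hg\ge\Phi_\tau\text{ q.s. for all }\tau\in\mathcal T\}.$$

**Theorem 3.1.** *Assume that for $t=1,\dots,T$ the function*
$$G_t(\omega,Q)=\sup_{\tau\in\mathcal T_t}E_Q[\Phi_\tau(\omega,\cdot)]\quad\text{is u.s.a. on }\Omega_t\times\mathfrak P(\Omega_{T-t}).\tag{3.1}$$
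*Then*
$$\overline\pi(\Phi)=\inf_{h\in\mathbb R^e}\sup_{\tau\in\mathcal T}\sup_{Q\in\mathcal M}E_Q[\Phi_\tau-hg]>-\infty.\tag{3.2}$$
*If this value is finite, some $(H^*,h^*)\in\mathcal H'\times\mathbb R^e$ super-hedges $\Phi$ from the capital $\overline\pi(\Phi)$.*

The value is finite under the integrability conditions of [2], as the choice $h=0$ shows.

We first treat a fixed static position. For a real l.s.a. function $\kappa$ on $\Omega$, let $\mathcal M^\kappa$ be the convex set of $Q\in\mathcal M$ under which $\kappa$ is essentially bounded above. This weight will take care of integrability.

**Proposition 3.1.** *Assume (3.1), let $\xi:\Omega\to\mathbb R$ be u.s.a., and put*
$$v=\sup_{\tau\in\mathcal T}\sup_{Q\in\mathcal M^\kappa}E_Q[\Phi_\tau+\xi].$$
*Then $v>-\infty$. If $v<\infty$, there is $H\in\mathcal H'$ with $v+(H(\tau)\cdot S)_T\ge\Phi_\tau+\xi$ q.s. for all $\tau\in\mathcal T$.*

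By (1.1), no smaller capital suffices. In particular $v$ does not depend on $\kappa$. The case $\Phi=0$ is the duality for the European claim $\xi$.

*Proof.* **Step 1: The value processes.** Let $\mathcal N_T(\omega)=\mathfrak P(\Omega_0)$. For $t<T$, let $\mathcal N_t(\omega)$ consist of the measures $q\otimes K$ on $\Omega_{T-t}$, where $q\in\mathcal Q_t(\omega)$ and $K$ is a measurable kernel with $K(z)\in\mathcal N_{t+1}(\omega,z)$ for $q$-a.e. $z$. By Lemma A.1, each $\mathcal N_t$ has an analytic graph and $\mathcal N_0\subset\mathcal M$.

Let $\xi^n=\xi\wedge n$ on $\{\kappa\le n\}$ and $\xi^n=-\infty$ elsewhere. These functions are u.s.a. and increase to $\xi$. Put
$$J^n_t(\omega,Q)=\sup_{\tau\in\mathcal T_t}E_Q[(\Phi_\tau\wedge n)(\omega,\cdot)]+E_Q[\xi^n(\omega,\cdot)].$$
By Snell's recursion (Lemma A.2) and Fubini's theorem, $J^n_t$ is measurable and
$$J^n_t(\omega,q\otimes K)\ge\int J^n_{t+1}(\omega,z,K(z))\,q(dz).\tag{3.3}$$
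As $n\to\infty$, $J^n_t$ increases to $J_t=G_t+\sup_nE_Q[\xi^n(\omega,\cdot)]$. For $t\ge1$ this limit is u.s.a., by (3.1) and (A1). Hence
$$V_t(\omega)=\sup_{Q\in\mathcal N_t(\omega)}J_t(\omega,Q)$$
is u.s.a. by (A2), while $V_0$ is a constant. Let $W$ be the same process for the payoff $\Phi=0$. The definitions give
$$V_T=\Phi_T+\xi,\qquad W_T=\xi,\qquad V_t\ge\Phi_t+W_t,\qquad V_0\le v.$$
For the last inequality, note that $J_0^n(Q)>-\infty$ forces $\kappa\le n$, $Q$-a.s.

**Step 2: $\mathcal E_tV_{t+1}\le V_t$ at every node.** Fix $\omega$, and let $\ell(z)=x+y\Delta_t(\omega,z)$ be such that $D=\{V_{t+1}(\omega,\cdot)>\ell\}$ is balanced. We must show that $V_t(\omega)\ge x$.

By (A3) there is a measurable kernel $K$ such that $K(z)\in\mathcal N_{t+1}(\omega,z)$ and $J_{t+1}(\omega,z,K(z))>\ell(z)$ for all $z\in D$. The sets
$$D^n=\{z\in D:\ J^n_{t+1}(\omega,z,K(z))>\ell(z)\}$$
increase to $D$. By Lemma 2.1, one of them carries some $q\in\mathcal Q_t(\omega)$. Then $q\otimes K\in\mathcal N_t(\omega)$, and (3.3) gives $V_t(\omega)\ge E_q[\ell]=x$. The same argument applies to $W$.

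**Step 3: The hedge.** Apply Proposition 2.1 backwards in time, starting from the real functions $V_T$ and $W_T$. We find that $V_t,W_t>-\infty$ q.s., and that there are $H',H''\in\mathcal H$ with
$$V_{t+1}\le V_t+H'_t\Delta_t,\qquad W_{t+1}\le W_t+H''_t\Delta_t\qquad\text{q.s.}$$
In particular $v\ge V_0>-\infty$. The strategy $H_t(\tau)=H'_t1_{\{t<\tau\}}+H''_t1_{\{t\ge\tau\}}$ belongs to $\mathcal H'$, and q.s.
$$v+(H(\tau)\cdot S)_T\ \ge\ V_\tau+\sum_{t\ge\tau}H''_t\Delta_t\ \ge\ \Phi_\tau+W_\tau+\sum_{t\ge\tau}H''_t\Delta_t\ \ge\ \Phi_\tau+\xi.\qquad∎$$

**Lemma 3.1.** *If $\kappa\ge|g|$, then $0$ lies in the relative interior of $C=\{E_Q[g]:Q\in\mathcal M^\kappa\}$. Hence there is $\delta>0$ with $\sup_{c\in C}(-hc)\ge\delta|h|$ for all $h\in L:=\operatorname{span}C$.*

*Proof.* The set $C$ is convex, and it is nonempty because $v>-\infty$ above. If the claim fails, separation [14, Theorem 11.3] gives $h$ such that $hc\le0$ on $C$, with strict inequality somewhere. Proposition 3.1 then yields $H\in\mathcal H$ with $(H\cdot S)_T\ge hg$ q.s., and equality holds by (NA). Now (1.1), applied to $-H$ and $-hg$, gives $hc\ge0$ on $C$, a contradiction. ∎

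*Proof of Theorem 3.1.* Let $\varphi(h)$ be the infimum of the capitals that super-hedge $\Phi$ with static position $h$, so that $\overline\pi(\Phi)=\inf_h\varphi(h)$. Proposition 3.1 with $\xi=-hg$ and $\kappa=0$ gives the equality in (3.2). With $\kappa=|g|$ it gives
$$\varphi(h)=\sup_{\tau\in\mathcal T}\sup_{Q\in\mathcal M^{|g|}}\big(E_Q[\Phi_\tau]-hE_Q[g]\big).$$
So $\varphi$ is lower semicontinuous and depends only on the projection of $h$ onto $L$. Taking $\tau=0$ shows that $\varphi(h)\ge\Phi_0+\delta|h|$ on $L$. Thus $\varphi\ge\Phi_0$, and $\varphi$ has a minimizer $h^*$. If $\varphi(h^*)<\infty$, Proposition 3.1 supplies $H^*$. ∎

## 4. The duality for sub-hedging

The buyer's price is
$$\underline\pi(\Phi)=\sup\{x:\ \exists(H,\tau,h)\in\mathcal H\times\mathcal T\times\mathbb R^e,\ \ \Phi_\tau+(H\cdot S)_T+hg\ge x\text{ q.s.}\}.$$
In (4.1) we read $E_Q[\Phi_\tau]$ as $-E_Q[-\Phi_\tau]$. Thus undefined expectations are ignored, as they are in (3.2); see Remark 4.1.

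**Theorem 4.1.** *If each $\Phi_t$ is l.s.a., then*
$$\underline\pi(\Phi)=\sup_{\tau\in\mathcal T}\inf_{Q\in\mathcal Q}E_Q[\Phi_\tau].\tag{4.1}$$
*If also $M:=\sup_{Q\in\mathcal M}E_Q[|g|+\max_t|\Phi_t|]<\infty$, then some $(H^*,\tau^*,h^*)\in\mathcal H\times\mathcal T\times\mathbb R^e$ satisfies*
$$\Phi_{\tau^*}+(H^*\cdot S)_T+h^*g\ge\underline\pi(\Phi)\quad\text{q.s.}$$

To make $\tau^*$ Borel without further hypotheses, we use two textbook facts about a Polish space $E$ [13, Theorems 14.7 and 35.10].

- *Separation.* Disjoint analytic subsets of $E$ are separated by a Borel set.
- *Reflection.* Consider a property of analytic subsets of $E$. Suppose that for every Polish $E'$ and analytic $A\subset E'\times E$, the set of $a\in E'$ whose section $A_a$ fails the property is analytic. Then every analytic set with the property is contained in a Borel set with the property.

*Proof.* Put $\Psi=-\Phi$. Then $\Psi_\tau$ is u.s.a. for each $\tau\in\mathcal T$. We use Proposition 3.1 only in its European case.

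**Step 1: Duality.** Fix $\tau$, and let $w=\sup_{Q\in\mathcal Q}E_Q[\Psi_\tau]$. It suffices to show that $w$ is the infimum of those $x$ for which some $(H,h)$ satisfies $x+(H\cdot S)_T+hg\ge\Psi_\tau$ q.s. By (1.1), every such $x$ is at least $w$.

For the converse assume $w<\infty$, and take $\kappa=|g|\vee\Phi_\tau$. On the set $C$ of Lemma 3.1, the function
$$u(c)=\sup\{E_Q[\Psi_\tau]:\ Q\in\mathcal M^\kappa,\ E_Q[g]=c\}$$
is concave with values in $(-\infty,\infty]$, and $u(0)\le w$. Since $0$ is a relative interior point of $C$, the function $u$ is finite and has a supergradient $h$ at $0$ [14, Theorems 7.2 and 23.4]. Thus $E_Q[\Psi_\tau-hg]\le w$ on $\mathcal M^\kappa$, and Proposition 3.1 gives the required $H$ with $x=w$.

**Step 2: The static position.** Assume from now on that $M<\infty$. By Proposition 3.1, $-\underline\pi(\Phi)=\inf_h\psi(h)$, where
$$\psi(h)=\inf_{\tau\in\mathcal T}\sup_{Q\in\mathcal M}E_Q[\Psi_\tau-hg].$$
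Here $\mathcal M$ may be replaced by $\mathcal M^{|g|}$. So $\psi$ is finite and Lipschitz, depends only on the projection of $h$ onto $L$, and is at least $\delta|h|-M$ on $L$. It therefore has a minimizer $h^*$. Put $\xi=-h^*g$.

**Step 3: The buyer's value process.** For a real u.s.a. claim $\zeta$, let
$$W_t[\zeta](\omega)=\sup_{Q\in\mathcal N_t(\omega)}E_Q[\zeta(\omega,\cdot)].$$
This is the process $W$ of Section 3 for the claim $\zeta$ and $\kappa=0$. Define
$$R_t=\Psi_t+W_t[\xi],\qquad X_T=R_T,\qquad X_t=R_t\wedge\mathcal E_tX_{t+1}.$$
These functions are u.s.a., and they exceed $-\infty$ q.s. by Proposition 2.1.

For every $\tau\in\mathcal T$ we have $X_t\le W_t[\Psi_\tau+\xi]$ on $\{\tau\ge t\}$. Indeed, on $\{\tau=t\}$ the right side equals $R_t$. On $\{\tau>t\}$, backward induction gives
$$X_t\le\mathcal E_tX_{t+1}\le\mathcal E_tW_{t+1}[\Psi_\tau+\xi]\le W_t[\Psi_\tau+\xi].$$
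As $\mathcal N_0\subset\mathcal M$, we conclude that $X_0\le\psi(h^*)=-\underline\pi(\Phi)$.

**Step 4: The exercise time.** We construct Borel functions $Y_t\ge X_t$ with $Y_0=X_0$, and Borel sets $B_t\subset\Omega_t$ with $B_T=\Omega$, such that
$$R_t\le Y_t\ \text{ on }B_t,\qquad\mathcal E_tY_{t+1}\le Y_t\ \text{ off }B_t.\tag{4.2}$$
Given $Y_t$ with $t<T$, the analytic sets $\{\mathcal E_tX_{t+1}>Y_t\}$ and $\{R_t>Y_t\}$ are disjoint. Let $B_t$ be a Borel set that contains the first and misses the second.

Give the rationals the discrete topology. For $A\subset\Omega_{t+1}\times\mathbb Q$, put $f_A=\sup\{r:(\cdot,r)\in A\}$, and consider the property
$$\mathcal E_tf_A\le Y_t\ \text{ off }B_t.$$
It meets the hypothesis of the reflection theorem, because $\mathcal E_t$ preserves upper semianalyticity with a parameter. It holds for $A=\{(\cdot,r):X_{t+1}>r\}$, where $f_A=X_{t+1}$. So it holds for some Borel $A'\supset A$, and we take $Y_{t+1}=f_{A'}$. This proves (4.2).

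Let $\tau^*\in\mathcal T$ be the first $t$ at which the path lies in $B_t$. Before $\tau^*$, hold the positions that Proposition 2.1 provides for the functions $Y_{t+1}$. Starting from $X_0$, the wealth at $\tau^*$ is then q.s. at least $Y_{\tau^*}\ge\Psi_{\tau^*}+W_{\tau^*}[\xi]$. From $\tau^*$ on, hold the hedge $H''$ of $W[\xi]$. The resulting strategy $H^*$ satisfies
$$X_0+(H^*\cdot S)_T\ge-\Phi_{\tau^*}-h^*g\quad\text{q.s.}$$
Since $-X_0\ge\underline\pi(\Phi)$, the proof is complete. ∎

**Remark 4.1.** The reading of (4.1) stated above is necessary. Take $T=2$, $e=0$, and a single prior under which $\omega_1$ is Cauchy and $S_2$ is an independent fair sign. Let $S_0=S_1=0$, $\Phi_0=\Phi_1=-1$ and $\Phi_2=\omega_1S_2$. Then $\underline\pi(\Phi)=0$. Counting undefined expectations as $-\infty$ would make the right side of (4.1) equal to $-1$.

**Remark 4.2.** The additional hypothesis in [2, Theorem 2.1] serves to make the stopping and continuation values Borel. When $R_t$ and $\mathcal E_tX_{t+1}$ are Borel, one takes $Y=X$ and $B_t=\{X_t=R_t\}$. Neither separation nor reflection is then needed.

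## 5. Convergence of the prices on a discretized path space

Now let $S$ be the coordinate process on $\Omega=\{1\}\times\prod_{t=1}^T[a_t,b_t]$. The endpoints are dyadic and satisfy
$$0\le a_T<\dots<a_0=1=b_0<\dots<b_T.$$
All priors are allowed, so "q.s." means on every path. This fits Section 1.1 with $\Omega_1=\mathbb R$ and $\mathcal P_t=\mathfrak P([a_{t+1},b_{t+1}])$.

Let $\Omega^n$ be the set of paths with coordinates in $2^{-n}\mathbb Z$, for $n$ so large that this grid contains the endpoints. In the market on $\Omega^n$ the options cost $c^n$, where $c^n\to0$. Its hedging prices are denoted by $\overline\pi^n$ and $\underline\pi^n$.

**Theorem 5.1.** *Let $\Phi$ and $g$ be continuous, with a common modulus $\rho$. Assume that for all $H\in\mathcal H$ and $h\ne0$, the gain $(H\cdot S)_T+hg$ is negative on some path. Then the market on $\Omega^n$ is free of arbitrage for large $n$, and*
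$$|\overline\pi^n(\Phi)-\overline\pi(\Phi)|+|\underline\pi^n(\Phi)-\underline\pi(\Phi)|=O\big(2^{-n}+\rho(2^{-n})+|c^n|\big).$$
*In particular the prices converge. The rate is $O(2^{-n})$ if $\Phi$ and $g$ are Lipschitz and $|c^n|=O(2^{-n})$.*

*Proof.* **Step 1: A bound on positions.** Let $\alpha>0$ be the smallest of the gaps $a_t-a_{t+1}$ and $b_{t+1}-b_t$. Suppose that $Z_t=c+(H\cdot S)_t$ satisfies $Z_T\ge0$ on $\Omega^n$. A path can remain constant from any time on, so every $Z_t$ is nonnegative. Moving against the position to an endpoint gives $\alpha|H_t|\le Z_t$, and hence $Z_{t+1}\le(1+b_T/\alpha)Z_t$. Therefore
$$|H_t|\le\Lambda c,\qquad\text{where }\Lambda=\alpha^{-1}(1+b_T/\alpha)^T.$$

**Step 2: Comparison at a fixed static position.** Let $\chi$ be the function $\varphi$ of Section 3 or the function $\psi$ of Section 4. In either case $\chi(h)$ is an infimum of capitals for the static position $h$. Let $\chi^n$ be its analogue on $\Omega^n$, and let $m$ bound $|\Phi|$, $|g|$ and every $|g-c^n|$. We claim that
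$$|\chi^n(h)-\chi(h)|\le\varepsilon_n(1+|h|),\qquad\varepsilon_n=2\Lambda mT2^{-n}+\rho(2^{-n})+|c^n|.\tag{5.1}$$

Let $r:\Omega\to\Omega^n$ round each coordinate down. Restricting a hedge to the grid gives $\chi^n(h)\le\chi(h)+|h||c^n|$. Here the seller answers a grid stopping time $\sigma$ with $H(\sigma\circ r)$.

Conversely, the capital $m(1+|h|)$ always suffices on the grid, so we need only consider hedges with at most this capital. Their stock gains are at least $-2m(1+|h|)$. By Step 1, their positions are bounded by $2\Lambda m(1+|h|)$. Extend such a hedge to $\Omega$ as follows.

- The buyer uses $(H\circ r,\tau\circ r)$.
- The seller holds $H_t(k)\circ r$ at time $t$, where $k=\tau\wedge(t+1)$ and $H(k)$ is the answer to the constant stopping time $k$. This rule belongs to $\mathcal H'$, and it equals $H(j)\circ r$ on $\{\tau=j\}$.

Rounding changes each increment by at most $2^{-n}$ and each payoff by at most $\rho(2^{-n})$. This proves (5.1).

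**Step 3: Minimizing over $h$.** Let $\chi_0(h)=\sup_{Q\in\mathcal M}E_Q[-hg]$, which is $\chi$ for $\Phi=0$. By Proposition 3.1 this capital admits a hedge, so our assumption gives $\chi_0(h)>0$ for $h\ne0$. As $\chi_0$ is continuous and positively homogeneous, $\chi_0(h)\ge\delta|h|$ for some $\delta>0$. It follows that $\chi(h)\ge\delta|h|-m$.

Once $\varepsilon_n\le1\wedge(\delta/4)$, both $\chi$ and $\chi^n$ are at least $\delta|h|/2-m-1$, and both are at most $m$ at $h=0$. Their infima may thus be taken over $|h|\le(4m+2)/\delta$, and (5.1) gives the estimate.

Finally, (5.1) for $\Phi=0$ gives $\chi^n_0(h)\ge\delta-2\varepsilon_n>0$ when $|h|=1$. A strategy with nonnegative total gain on $\Omega^n$ must therefore have $h=0$. Then $H=0$, by Step 1 with $c=0$. ∎

## Appendix A. Martingale laws and stopping under one measure

**Lemma A.1.** *Each $\mathcal N_t$ has an analytic graph, and $\mathcal N_0\subset\mathcal M$.*

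*Proof.* For each $c$, the set $\{(q,p):q\le cp\}$ is weakly closed. The condition $E_q[\Delta_t(\omega,\cdot)]=0$ is Borel in $(\omega,q)$. So the graph of $\mathcal Q_t$ is the projection of an analytic set. In the notation of (A4), $Q\in\mathcal N_t(\omega)$ if and only if
$$Q'\in\mathcal Q_t(\omega)\qquad\text{and}\qquad Q'\{z:Q^z\in\mathcal N_{t+1}(\omega,z)\}=1.$$
The first assertion follows from (A1) by backward induction.

Iterating (A4), we can write any $Q\in\mathcal N_0$ as $q_0\otimes\dots\otimes q_{T-1}$, with Borel kernels satisfying $q_t(\omega)\in\mathcal Q_t(\omega)$ for $Q$-a.e. $\omega$. So $Q$ is a martingale measure. By (A3), choose a measurable selector $P_t$ of $\mathcal P_t$ such that $q_t(\omega)\le cP_t(\omega)$ for some $c$, at every $\omega$ where this is possible. Fubini's theorem gives $Q\ll P_0\otimes\dots\otimes P_{T-1}$. ∎

**Lemma A.2** (Snell's recursion). *Let $F$ be real, adapted and bounded above, and put $U_t(\omega,Q)=\sup_{\tau\in\mathcal T_t}E_Q[F_\tau(\omega,\cdot)]$. Then $U_t$ is measurable, and for $t<T$*
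$$U_t(\omega,Q)=F_t(\omega)\vee\int U_{t+1}(\omega,z,Q^z)\,Q'(dz).$$

*Proof.* Define $\tilde U$ by this recursion, starting from $\tilde U_T=F_T$. It is measurable by (A1) and (A4). Fix $(t,\omega,Q)$. For $k\ge t$, let $Z_k$ be $\tilde U_k$ evaluated at the path up to time $k$ and at the corresponding iterated disintegration of $Q$. Then $Z_T=F_T$ and $Z_k=F_k\vee E_Q[Z_{k+1}\mid\mathcal F_k]$.

All these variables are bounded above, so the tower property gives $E_Q[F_\tau]\le Z_t$ for every $\tau\in\mathcal T_t$. Equality holds for the first time at which $Z=F$, and that time agrees $Q$-a.s. with a Borel stopping time. Hence $U=\tilde U$. ∎
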